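\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bfC}{{\mathbf C}}
\newcommand{\bfP}{{\mathbf P}}
\newcommand{\bfR}{{\mathbf R}}
\newcommand{\bfZ}{{\mathbf Z}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\cY}{{\mathcal Y}}
\newcommand{\ddb}{\sqrt{-1}\,\partial\overline\partial}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Fut}{\mathrm{Fut}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\grad}{\mathrm{grad}}
\newcommand{\eps}{\varepsilon}
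\DeclareMathOperator{\tr}{tr}

\title[Cahen--Gutt moment map, uniqueness and K-stability]{Cahen--Gutt moment map, uniqueness of closed Fedosov star products and K-stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a K\"ahler metric with constant Cahen--Gutt momentum and non-negative Ricci curvature minimizes the associated energy among all metrics in its K\"ahler class, and that its existence implies K-semistability for this problem. If the Ricci curvature is positive, the metric is the only minimizer up to automorphisms, the energy is coercive, and K-polystability holds. These results apply to K\"ahler metrics with closed Fedosov star product. The proof solves the Hermitian--Yang--Mills equation over approximate geodesics in the space of K\"ahler metrics, and needs the curvature condition only at the initial point.
\end{abstract}

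\maketitle

\section{Introduction.}

A star product on a symplectic manifold $(M,\omega)$ is an associative product
\[
f\ast g=fg+\sum_{r\ge1}\nu^rC_r(f,g)
\]
on $C^\infty(M)[[\nu]]$ with unit $1$, in which the $C_r$ are bidifferential operators and $C_1(f,g)-C_1(g,f)=\{f,g\}$. When $M$ is compact of real dimension $2m$, the product is said to be closed \cite{CFS} if every commutator has integral zero against $\omega^m$. Fedosov \cite{Fed} attached a star product $\ast_\nabla$ to each symplectic connection $\nabla$. La Fuente-Gravy \cite{LF1} found that $\ast_\nabla$ can be closed only if the function $\mu(\nabla)$, given by the moment map of Cahen and Gutt \cite{CG}, is constant. For the Levi-Civita connection of a K\"ahler metric this function is
\begin{equation}\label{mu}
\mu(\omega)=2\Delta S+|R|^2-|\Ric|^2,
\end{equation}
where $S$ is the scalar curvature and $R$ is the curvature tensor. Thus, within a K\"ahler class, the constancy of $\mu$ is an elliptic equation of order six. Its Euler--Lagrange functional $\cM$, which we call the Cahen--Gutt energy, is determined by
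\[
\frac{d}{dt}\cM(\phi_t)=\int_M\dot\phi_t\,\bigl(\mu(\omega_{\phi_t})-\bar\mu\bigr)\,\frac{\omega_{\phi_t}^m}{m!},\qquad \cM(0)=0,
\]
where $\omega_\phi=\omega+\ddb\phi$ and $\bar\mu$ is the average of $\mu$.

The model for this problem is the theory of constant scalar curvature K\"ahler (cscK) metrics. That theory began with two obstructions coming from holomorphic vector fields, namely reductiveness and the Futaki character. Its central results are global. A cscK metric minimizes the K-energy and is unique up to automorphisms \cite{BM,BB}. Its existence implies coercivity of the K-energy and K-polystability \cite{Tian97,Don02,DR,BDL}.

For the equation $\mu=\bar\mu$ both obstructions from vector fields are known. La Fuente-Gravy \cite{LF2} constructed the character. Futaki and Ono \cite{FO} proved that the reduced Lie algebra $\mathfrak g$ of holomorphic vector fields is reductive if there is a solution with $\Ric\ge0$, and they proposed to study the equation through K-stability. Futaki and La Fuente-Gravy \cite{FLF} then formulated a K-stability condition, by writing the character as an intersection number. A local uniqueness theorem is also presented in \cite[\S4]{FLF}, and \cite{DFR} treats the problem in an abstract Kempf--Ness framework. To our knowledge none of the global results was available. The purpose of this paper is to prove them.

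Let $G$ be the connected group of automorphisms with Lie algebra $\mathfrak g$. For a test configuration $(\cX,\cL)$ of a polarized manifold $(M,L)$, take a resolution $\cY$ of its compactification such that the components $D_i$ of the central fibre have simple normal crossings. We put
\begin{align}
\Fut(\cY,\cL)&=-\ch_2(\cY)\cdot\cL^{m-1}+\frac{m-1}{m+1}\,\frac{\ch_2(M)\cdot L^{m-2}}{L^m}\,\cL^{m+1},\label{Fut}\\
\Fut^{\log}(\cY,\cL)&=\Fut(\cY,\cL)+\frac12\sum_iD_i^2\cdot\cL^{m-1}.\label{Futlog}
\end{align}
Here $-\ch_2=c_2-\frac12c_1^2$, and the second term of \eqref{Fut} is absent if $m=1$. The first number is the intersection-theoretic extension of La Fuente-Gravy's character, following \cite{FLF} with our own normalization. The second is a refinement, which gives a stronger obstruction.

\begin{thm}\label{main}
Let $(M,\omega)$ be a compact K\"ahler manifold such that $\mu(\omega)$ is constant and $\Ric(\omega)\ge0$.
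\begin{itemize}
\item[(a)] The metric $\omega$ minimizes $\cM$ among all K\"ahler metrics in $[\omega]$.
\item[(b)] If $[\omega]=2\pi c_1(L)$, then $\Fut(\cY,\cL)\ge\Fut^{\log}(\cY,\cL)\ge0$ for every test configuration of $(M,L)$ and every resolution $\cY$ as above.
\end{itemize}
Suppose moreover that $\Ric(\omega)>0$.
\begin{itemize}
\item[(c)] Every minimizer of $\cM$ is of the form $\sigma^*\omega$ with $\sigma\in G$. In particular so is every metric in $[\omega]$ with constant $\mu$ and $\Ric\ge0$.
\item[(d)] The functional $\cM$ is coercive modulo $G$. In \textup{(b)}, $\Fut^{\log}(\cY,\cL)=0$ only if the test configuration is a product.
\end{itemize}
\end{thm}

The theorem applies whenever the Fedosov star product of $\omega$ is closed. Two consequences are the following.

\begin{cor}\label{cor}
\textup{(a)} On a flag manifold, the K\"ahler metrics with $\Ric\ge0$ and closed Fedosov star product are exactly the homogeneous ones.

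\textup{(b)} The del Pezzo surface of degree five, which has no nonzero holomorphic vector fields, has K\"ahler classes containing no metric with $\Ric\ge0$ and constant $\mu$.
\end{cor}

We also show that the Cahen--Gutt extremal metrics of \cite{FO} are unique up to automorphisms when they have positive Ricci curvature (Theorem \ref{extremal}).

For cscK metrics such statements are deduced from the convexity of the K-energy along geodesics. That route is not open here. The second derivative of $\cM$ along a smooth geodesic involves the Ricci curvature of the intermediate metrics, on which we have no control. Moreover $\cM$ involves three derivatives of the potential, which weak geodesics need not possess. Nevertheless we prove that $\cM$ lies above its tangent at every metric of non-negative Ricci curvature.

\begin{thm}\label{slope0}
Suppose that $\Ric(\omega)\ge0$. Let $\phi_t$ be the weak geodesic from $0$ to an arbitrary smooth K\"ahler potential $\phi_1$. Then
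\[
\cM(\phi_1)\ \ge\ \int_M\dot\phi_0\,\bigl(\mu(\omega)-\bar\mu\bigr)\,\frac{\omega^m}{m!}.
\]
\end{thm}

The idea is to separate the two roles of a K\"ahler metric, as a symplectic form and as a Hermitian metric on the tangent bundle. This extends $\cM$ to a functional $\cN(\phi,H)$ of two variables. An approximate geodesic is a K\"ahler metric on the product of $M$ with a cylinder. Over this product we let $H$ solve the Dirichlet problem for the Hermitian--Yang--Mills equation. Then $\cN$ is almost convex by the Bogomolov--L\"ubke inequality. By the maximum principle $H$ dominates the K\"ahler metrics of the geodesic. Since the derivative of $\cN$ in $H$ at the initial point is twice the Ricci tensor, the initial slope of $\cN$ is at least that of $\cM$.

Several ingredients come from earlier work. Functionals built from Bott--Chern forms appear in \cite{Don85,Tian00}. The functional $\cN$ is of the type introduced in \cite{ACGG} for the K\"ahler--Yang--Mills equations, where it is studied along smooth solutions of a coupled geodesic equation. The Dirichlet problem was solved by Donaldson \cite{Don92}. The regularization in Lemma \ref{sub} is a matrix analogue of a truncation used by Berman and Berndtsson \cite{BB}. The passage from the slope inequality to uniqueness, coercivity and polystability follows the pattern of \cite{BM,BB,DR,BDL}.

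Sections 3 and 4 treat the more general equation $\mu-2aS=\text{const}$, $a\in\bfR$, under the condition $\Ric+a\omega\ge0$. In this form the results are not restricted to manifolds with $c_1\ge0$. Perturbations of the cscK equation of this kind are studied in the large volume regime in \cite{Der}. We do not prove that stability implies existence, and we leave open whether (c) and (d) hold when the Ricci curvature is only non-negative.

This paper is organized as follows. In section 2 we define $\cN$ and compute its variations. In section 3 we prove Theorem \ref{slope0}. In section 4 we prove uniqueness and coercivity. In section 5 we treat test configurations, complete the proof of Theorem \ref{main} and give the examples of Corollary \ref{cor}.

\section{Cahen--Gutt energy.}

Let $M$ be a compact connected K\"ahler manifold of complex dimension $m$, with K\"ahler form $\omega=\sqrt{-1}\,g_{j\bar k}\,dz^j\wedge d\bar z^k$. We write $\alpha^{[k]}=\alpha^k/k!$, with $\alpha^{[k]}=0$ for $k<0$, and $V=\int_M\omega^{[m]}$. The trace of a $(1,1)$-form is defined by $(\Lambda_\omega\alpha)\,\omega^{[m]}=\alpha\wedge\omega^{[m-1]}$, and $\Delta=\Lambda_\omega\ddb$.

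For a Hermitian metric $H$ on a holomorphic vector bundle, $\Theta_H$ denotes $\sqrt{-1}$ times the Chern curvature. On a K\"ahler manifold of any dimension $n$ we have
\begin{equation}\label{BL}
\tr\Theta_H^2\wedge\omega^{[n-2]}=\bigl(|\Lambda_\omega\Theta_H|^2-|\Theta_H|^2\bigr)\,\omega^{[n]},
\end{equation}
and a local holomorphic section $s$ satisfies
\begin{equation}\label{Bochner}
\Delta|s|_H^2=|\nabla s|^2-H(\Lambda_\omega\Theta_H\,s,s).
\end{equation}
For the metric $g$ on the holomorphic tangent bundle $T'M$, the endomorphism $\Lambda_\omega\Theta_g$ is $\Ric$, and we put $S=\tr\Ric$.

The Cahen--Gutt momentum is
\[
\nabla_p\nabla_q\Ric^{pq}-\tfrac12\Ric_{pq}\Ric^{pq}+\tfrac14R_{pqrs}R^{pqrs}
\]
in real coordinates, see \cite[\S2]{FO}. For a K\"ahler metric the contracted Bianchi identity turns this into \eqref{mu}, with Hermitian norms. By \eqref{BL},
\begin{equation}\label{mu2}
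\mu\,\omega^{[m]}=2\Delta S\,\omega^{[m]}-\tr\Theta_g^2\wedge\omega^{[m-2]}.
\end{equation}
For $a\in\bfR$ we put $\mu_a=\mu-2aS$. Its average $\bar\mu_a$ depends only on $[\omega]$. For a closed $(1,1)$-form $\alpha$ we write
\[
Q_k(H,\alpha)=\tr\Theta_H^2\wedge\alpha^{[k-2]}+2a\tr\Theta_H\wedge\alpha^{[k-1]}+\bar\mu_a\,\alpha^{[k]}.
\]
Then \eqref{mu2} reads
\begin{equation}\label{mu3}
(\mu_a-\bar\mu_a)\,\omega^{[m]}=2\Delta S\,\omega^{[m]}-Q_m(g,\omega).
\end{equation}

Let $\cH$ be the space of smooth K\"ahler potentials, and let $g_\phi$ be the metric of $\omega_\phi$. We consider pairs $(\phi,H)$, where $\phi\in\cH$ and $H$ is any Hermitian metric on $T'M$. We call a pair \emph{dominating} if $H\ge g_\phi$. With $H_r=(1-r)g+rH$, define the Bott--Chern forms
\[
\beta_1=\log\det(g^{-1}H),\qquad\beta_2=2\int_0^1\tr\bigl(H_r^{-1}\partial_rH_r\,\Theta_{H_r}\bigr)\,dr .
\]
They satisfy
\begin{equation}\label{BC}
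\ddb\beta_p=\tr\Theta_g^p-\tr\Theta_H^p\qquad(p=1,2).
\end{equation}
When $H$ varies, $\dot\beta_2=2\tr(H^{-1}\dot H\,\Theta_H)$ modulo the images of $\partial$ and $\overline\partial$, see \cite{Don85}. We define
\begin{equation}\label{N}
\cN_a(\phi,H)=\int_M\bigl(\beta_2\wedge\omega_\phi^{[m-1]}+2a\beta_1\,\omega_\phi^{[m]}\bigr)-\int_0^1dr\int_M\phi\,Q_m(g,\omega_{r\phi}).
\end{equation}

\begin{lem}\label{variation}
\textup{(a)} Along a smooth path of pairs,
\[
\frac{d}{dt}\cN_a(\phi,H)=2\int_M\tr\bigl(H^{-1}\dot H\,(\Lambda_{\omega_\phi}\Theta_H+a)\bigr)\,\omega_\phi^{[m]}-\int_M\dot\phi\;Q_m(H,\omega_\phi).
\]

\textup{(b)} Let $(\phi_\tau,H_\tau)$ be a smooth family of pairs parametrized by a Riemann surface $\Sigma$. Put $\Omega=\omega+\ddb\phi$ on $M\times\Sigma$, and regard $H$ as a metric on the pull-back of $T'M$. Then
\[
\ddb\,\cN_a(\phi_\tau,H_\tau)=-\pi_*Q_{m+1}(H,\Omega),
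\]
where $\pi_*$ is integration over the fibres $M$.
\end{lem}

\begin{proof}
(a) The variation of $H$ in \eqref{N} gives the first term. By integration by parts and \eqref{BC}, the variation of $\phi$ in the first integral gives
\[
\int_M\dot\phi\,\bigl(Q_m(g,\omega_\phi)-Q_m(H,\omega_\phi)\bigr).
\]
The second integral in \eqref{N} is a mixed Monge--Amp\`ere energy, with derivative $\int_M\dot\phi\,Q_m(g,\omega_\phi)$. Subtracting, we obtain (a).

(b) Form the integrands of \eqref{N} on $M\times\Sigma$, using the full curvature of $H$ and the forms $\Omega_r=\omega+r\ddb\phi$. Their fibre integrals give $\cN_a(\phi_\tau,H_\tau)$, and $\pi_*$ commutes with $\ddb$. By \eqref{BC}, $\ddb$ of the first integrand is $Q_{m+1}(g,\Omega)-Q_{m+1}(H,\Omega)$. For the second we have
\[
\int_0^1\ddb\phi\wedge Q_m(g,\Omega_r)\,dr=Q_{m+1}(g,\Omega)-Q_{m+1}(g,\omega).
\]
The last form is pulled back from $M$ and has degree $2m+2$, so it vanishes. This proves (b).
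\end{proof}

By (a), $\cN_a$ does not change when a constant is added to $\phi$. Replacing the reference metric $\omega$ changes $\cN_a$ only by an additive constant. Put $\cM_a(\phi)=\cN_a(\phi,g_\phi)$. The Bianchi identity gives
\begin{equation}\label{Bianchi}
\int_M\tr\bigl(g_\phi^{-1}\dot g_\phi\,(\Ric+a)\bigr)\,\omega_\phi^{[m]}=\int_M\dot\phi\,\Delta S\,\omega_\phi^{[m]}.
\end{equation}
Hence, by \eqref{mu3}, the derivative of $\cM_a$ is $\int_M\dot\phi\,(\mu_a-\bar\mu_a)\,\omega_\phi^{[m]}$. So $\cM_0=\cM$ and $\cM_a=\cM+2a\cK$, where $\cK$ is the K-energy. Since \eqref{N} is affine in $a$, for $c>0$ and every dominating pair we have
\begin{equation}\label{Kbound}
\cN_a(\phi,H)-\cN_{a-c}(\phi,H)=2c\,\cK(\phi)+2c\int_M\log\det(g_\phi^{-1}H)\,\omega_\phi^{[m]}\ \ge\ 2c\,\cK(\phi).
\end{equation}

We end this section with the facts about $\cH$ that will be used. Let $E$ be the functional with $E(0)=0$ and derivative $V^{-1}\int_M\dot\phi\,\omega_\phi^{[m]}$, and put $\cH_0=\{\phi\in\cH\mid E(\phi)=0\}$. For $\psi\in\cH$ put
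\[
J_\psi(\phi)=V^{-1}\int_M(\phi-\psi)\,\omega_\psi^{[m]}-E(\phi)+E(\psi).
\]
From now on $\Sigma$ is the cylinder $\{\tau=t+\sqrt{-1}\,\theta\mid0\le t\le1,\ \theta\in\bfR/\bfZ\}$.

\smallskip\noindent
(G1) \cite{Chen} Given $\phi_0,\phi_1\in\cH$ and $\eps>0$, there is a unique smooth function $\phi^\eps$ on $M\times\Sigma$ with these boundary values such that $\Omega=\omega+\ddb\phi^\eps$ is K\"ahler up to the boundary and
\begin{equation}\label{MA}
\Omega^{[m+1]}=\eps\,\omega^{[m]}\wedge\sqrt{-1}\,d\tau\wedge d\bar\tau .
\end{equation}
It is independent of $\theta$. As $\eps\to0$ it converges in $C^1(M\times\Sigma)$ to the weak geodesic $\phi_t$. The functions $t\mapsto\phi_t(x)$ are convex, and $E(\phi_t)$ is affine with slope $V^{-1}\int_M\dot\phi_0\,\omega_{\phi_0}^{[m]}$.

\smallskip\noindent
(G2) \cite{Dar} The formula $d_1(\phi_0,\phi_1)=V^{-1}\int_M|\dot\phi_0|\,\omega_{\phi_0}^{[m]}$ defines a metric on $\cH$, bounded by $\sup|\phi_0-\phi_1|$. In its completion $\mathcal E^1$, weak geodesics are constant speed geodesics.

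\smallskip\noindent
(G3) \cite{BBEGZ,Dar,DR} The functional $J_\psi$ is non-negative, extends continuously to $\mathcal E^1$, and vanishes only when $\phi-\psi$ is constant. On $\cH_0$ it satisfies $J_\psi\ge C^{-1}d_1(0,\cdot)-C$, where $C$ depends on $\psi$. If $\psi_l\in\cH_0$ converge to $u\in\mathcal E^1$, then $J_{\psi_l}(u)\to0$, and any sequence $\phi_l\in\cH_0$ with $J_{\psi_l}(\phi_l)\to0$ also converges to $u$.

\smallskip\noindent
(G4) \cite{BBEGZ,DR} A $d_1$-bounded sequence in $\cH$ on which $\cK$ is bounded above has a subsequence converging in $\mathcal E^1$.

\section{Hermitian--Yang--Mills metrics over approximate geodesics.}

Fix a dominating pair $(\phi_1,H_1)$. Let $\phi=\phi^\eps$ and $\Omega$ be given by (G1), with $\phi_0=0$ and $0<\eps\le1$. In this section $C$ denotes constants independent of $\eps$. Note that $|\phi|+|\dot\phi|\le C$.

Let $T$ be the pull-back of $T'M$ to $M\times\Sigma$. It is a holomorphic subbundle of the tangent bundle, and $\Omega$ induces on it the metric $g_\phi$. This metric may degenerate as $\eps\to0$, so we modify it. Choose $\lambda>0$ such that $\Theta_g-\lambda\omega\otimes\mathrm{id}$ is seminegative in the sense of Griffiths, and put
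\[
\delta=\eps^{1/3},\qquad k=e^{-\lambda\phi}g,\qquad\tilde g=g_\phi+\delta k .
\]

\begin{lem}\label{sub}
There is a constant $C_0>0$, independent of $\eps$, such that $\Lambda_\Omega\Theta_{\tilde g}<\kappa\,\mathrm{id}$ for $\kappa=C_0/\delta$.
\end{lem}

\begin{proof}
Let $s$ be a local holomorphic section of $T$. By \eqref{MA} the Ricci form of $\Omega$ is the pull-back of the Ricci form of $\omega$. We apply \eqref{Bochner} to $s$ as a holomorphic vector field on the K\"ahler manifold $(M\times\Sigma,\Omega)$, and obtain
\[
\Delta_\Omega|s|^2_{g_\phi}\ \ge\ -\Ric(\omega)(s,\bar s)\ \ge\ -C|s|_k^2 .
\]
Next we have $\Theta_k=(\Theta_g-\lambda\omega)+\lambda\Omega$. The trace of a Griffiths seminegative form with respect to any metric is non-positive. Hence $\Lambda_\Omega\Theta_k\le\lambda(m+1)$, and \eqref{Bochner} gives
\[
\Delta_\Omega|s|_k^2\ \ge\ -\lambda(m+1)|s|_k^2 .
\]
Adding these inequalities we find
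\[
\Delta_\Omega|s|_{\tilde g}^2\ \ge\ -C|s|_k^2\ \ge\ -C\delta^{-1}|s|_{\tilde g}^2 .
\]
At a given point we may prescribe the value of $s$ and require its covariant derivative for $\tilde g$ to vanish. Then \eqref{Bochner} shows that $\Lambda_\Omega\Theta_{\tilde g}\le C\delta^{-1}$ at that point.
\end{proof}

We now use the following theorem of Donaldson \cite[Theorem 1]{Don92}. On a holomorphic vector bundle over a compact K\"ahler manifold with non-empty boundary, every smooth Hermitian metric given over the boundary extends uniquely to a smooth Hermitian metric with $\Lambda\Theta=0$.

\begin{lem}\label{HYM}
There is a smooth Hermitian metric $H$ on $T$, independent of $\theta$, such that
\[
\Lambda_\Omega\Theta_H=\kappa\,\mathrm{id},\qquad H|_{t=0}=(1+\delta)g,\qquad H|_{t=1}=H_1+\delta k .
\]
It satisfies $H\ge\tilde g$ everywhere, with equality at $t=0$.
\end{lem}

\begin{proof}
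Let $H^0$ be Donaldson's solution with these boundary values. Let $u$ solve $\Delta_\Omega u=-\kappa$ with $u=0$ on the boundary, and put $H=e^uH^0$. By uniqueness $H^0$ and $u$ do not depend on $\theta$.

Let $\ell$ be the largest eigenvalue of $H^{-1}\tilde g$. Since $H_1\ge g_{\phi_1}$, we have $\ell\le1$ on the boundary. Suppose that $\ell$ attains its maximum at an interior point $x$. Choose a local holomorphic section $s$ such that $s(x)$ is an eigenvector for $\ell(x)$ and the covariant derivative of $s$ for $H$ vanishes at $x$. The function
\[
w=\log|s|^2_{\tilde g}-\log|s|^2_H
\]
is at most $\log\ell$, with equality at $x$, so it has a local maximum at $x$. At this point $\Delta_\Omega\log|s|_H^2=-\kappa$. On the other hand \eqref{Bochner}, the Cauchy--Schwarz inequality and Lemma \ref{sub} give $\Delta_\Omega\log|s|^2_{\tilde g}>-\kappa$. So $\Delta_\Omega w(x)>0$, a contradiction. Hence $\ell\le1$ everywhere.
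\end{proof}

Restricting $\phi$ and $H$ to the fibres, we obtain a path of dominating pairs. Let $N_\eps(t)$ be the value of $\cN_a$ at time $t$.

\begin{prop}\label{convex}
\textup{(a)} We have $N_\eps''\ge-C\eps^{1/3}$. As $\eps\to0$, $N_\eps(0)\to0$ and $N_\eps(1)\to\cN_a(\phi_1,H_1)$.

\textup{(b)} If $\Ric(\omega)+a\omega\ge0$, then
\[
N_\eps'(0)\ \ge\ \int_M\dot\phi^\eps|_{t=0}\,\bigl(\mu_a(\omega)-\bar\mu_a\bigr)\,\omega^{[m]}-C\eps^{1/3}.
\]
\end{prop}

\begin{proof}
(a) The bundle $T$ has rank $m$. By \eqref{BL} with $n=m+1$,
\[
-Q_{m+1}(H,\Omega)=\bigl(|\Theta_H|^2-m\kappa^2-2am\kappa-\bar\mu_a\bigr)\,\Omega^{[m+1]}\ \ge\ -C\delta^{-2}\,\Omega^{[m+1]}.
\]
Lemma \ref{variation} (b) and \eqref{MA} now give $N_\eps''\ge-C\eps\delta^{-2}=-C\eps^{1/3}$. The boundary values of $H$ converge smoothly to $g$ and $H_1$, which gives the two limits.

(b) Since $H\ge\tilde g$ with equality at $t=0$, we have at $t=0$
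\[
\dot H\ \ge\ \dot{\tilde g}=\dot g_\phi-\delta\lambda\dot\phi\,g .
\]
On this fibre $H=(1+\delta)g$, so the curvature of $H$ along the fibre is $\Theta_g$. The product of two non-negative self-adjoint endomorphisms has non-negative trace. Therefore $\Ric+a\ge0$ and \eqref{Bianchi} give
\[
\int_M\tr\bigl(H^{-1}\dot H\,(\Ric+a)\bigr)\,\omega^{[m]}\ \ge\ \frac1{1+\delta}\int_M\dot\phi\,\bigl(\Delta S-\delta\lambda(S+am)\bigr)\,\omega^{[m]}.
\]
The right hand side differs from $\int_M\dot\phi\,\Delta S\,\omega^{[m]}$ by at most $C\delta$. We conclude by Lemma \ref{variation} (a) and \eqref{mu3}.
\end{proof}

\begin{thm}\label{slope}
Let $\phi_0\in\cH$ satisfy $\Ric(\omega_{\phi_0})+a\omega_{\phi_0}\ge0$. Let $(\phi_1,H_1)$ be any dominating pair, and let $\phi_t$ be the weak geodesic from $\phi_0$ to $\phi_1$. Then
\[
\cN_a(\phi_1,H_1)\ \ge\ \cM_a(\phi_0)+\int_M\dot\phi_0\,\bigl(\mu_a(\omega_{\phi_0})-\bar\mu_a\bigr)\,\omega_{\phi_0}^{[m]}.
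\]
\end{thm}

\begin{proof}
Taking $\omega_{\phi_0}$ as the reference metric, we may assume that $\phi_0=0$. Proposition \ref{convex} (a) gives $N_\eps(1)\ge N_\eps(0)+N_\eps'(0)-C\eps^{1/3}$. Insert (b) and let $\eps\to0$, using the $C^1$ convergence in (G1).
\end{proof}

Theorem \ref{slope0} is the case $a=0$, $H_1=g_{\phi_1}$. We record the following special case.

\begin{cor}\label{min}
If $\mu_a(\omega)$ is constant and $\Ric(\omega)+a\omega\ge0$, then $\cN_a\ge0$ on all dominating pairs. In particular $\omega$ minimizes $\cM_a$.
\end{cor}

\begin{rem}
Every metric satisfies the curvature hypothesis for large $a$. Dividing by $a$ in Theorem \ref{slope} and letting $a\to\infty$, we recover the slope inequality of \cite{BB} for the K-energy.
\end{rem}

\section{Uniqueness and coercivity.}

Until Theorem \ref{extremal} we assume that
\begin{equation}\label{hyp}
\mu_a(\omega)\text{ is constant},\qquad\Ric(\omega)+a\omega\ge c\,\omega\ \text{ for some }c>0 .
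\end{equation}
The group $G$ acts on $\cH_0$ by pulling back K\"ahler forms, and it preserves $d_1$. Let $\cO\subset\cH_0$ be the orbit of $0$. It is a connected family of critical points of $\cM_a$, so $\cM_a=0$ on $\cO$. By Lemma \ref{variation} (a), pulling back pairs by $\sigma\in G$ changes $\cN_a$ by a constant. This constant is the value of $\cM_a$ at $\sigma^*\omega$, so $\cN_a$ is $G$-invariant.

Let $P$ be the linearization of $\phi\mapsto\mu_a(\omega_\phi)$ at $0$. It is the Hessian of $\cM_a$, so it is self-adjoint. It is elliptic with leading term $-2\Delta^3$. Let $\mathfrak k\subset\mathfrak g$ be the Lie algebra of Hamiltonian Killing fields of $\omega$. For $a=0$ the next lemma is contained in \cite[\S4]{FO}.

\begin{lem}\label{kernel}
The kernel of $P$ consists of the Hamiltonians of the elements of $\mathfrak k$, and $\mathfrak g=\mathfrak k\oplus J\mathfrak k$.
\end{lem}

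\begin{proof}
For a real function $f$ consider $\phi_t=tf+\frac12t^2|\partial f|^2$ and $H=g_{\phi_t}$. At $t=0$ the kernel of $\Omega$ is spanned by $Z=\partial_\tau-\frac12\grad'f$. In normal coordinates the Chern curvature $F$ of $H$ has components
\[
F(Z,\partial_{\bar l})_{j\bar k}=-\tfrac12\nabla_jf_{\bar k\bar l},\qquad F(Z,\overline Z)_{j\bar k}=-\tfrac14f_{jl}f_{\bar k\bar l},
\]
where the subscripts on $f$ are covariant derivatives. Lemma \ref{variation} (b) therefore gives
\begin{equation}\label{Hess}
\frac{d^2}{dt^2}\Big|_{t=0}\cM_a(\phi_t)=2\int_M\Bigl(|\nabla_jf_{\bar k\bar l}|^2+(\Ric_{k\bar j}+a\delta_{kj})\,f_{jl}f_{\bar k\bar l}\Bigr)\,\omega^{[m]}.
\end{equation}
As $0$ is a critical point, the left hand side is $\int_MfPf\,\omega^{[m]}$. So $Pf=0$ implies that $f_{\bar k\bar l}=0$, which means that $f$ is the Hamiltonian of a Killing field.

Conversely, let $f$ be the real or the imaginary part of the potential of an element of $\mathfrak g$. Then $\ddb f$ is tangent to the $G$-orbit of $\omega$. This orbit consists of solutions, so $Pf=0$. Both assertions follow.
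\end{proof}

By the Cartan decomposition, every point of $\cO$ has the form $\exp(J\xi)\cdot0$ with $\xi\in\mathfrak k$. The curves $t\mapsto\exp(tJ\xi)\cdot0$ are smooth geodesics. By (G2), $\xi\mapsto d_1(0,\exp(J\xi)\cdot0)$ is then a norm on $\mathfrak k$. By (G3), each $J_\psi$ attains its minimum on $\cO$.

\begin{lem}\label{perturb}
For each $\psi\in\cH$ there are $C_\psi,s_\psi>0$ such that, for $0<s<s_\psi$ and every dominating pair $(u,H)$,
\[
\cN_a(u,H)\ \ge\ sV\Bigl(\min_\cO J_\psi-J_\psi(u)\Bigr)-C_\psi\,s^2\,\bigl(1+d_1(0,u)\bigr).
\]
\end{lem}

\begin{proof}
Let $\phi_*$ minimize $J_\psi$ on $\cO$. Its K\"ahler form $\omega_*$ again satisfies \eqref{hyp}. Let $P_*$ be the corresponding operator. By Lemma \ref{kernel}, every element of $\ker P_*$ is tangent to $\cO$ at $\phi_*$ up to a constant. Minimality thus shows that $h=\omega_\psi^m/\omega_*^m-1$ is orthogonal to $\ker P_*$. So there is a smooth solution $v$ of $P_*v=-h$.

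Put $\psi_s=\phi_*+sv$ and $\omega_s=\omega_{\psi_s}$. For small $s$ we have $\Ric(\omega_s)+a\omega_s>0$ and
\begin{equation}\label{approx}
\bigl(\mu_a(\omega_s)-\bar\mu_a\bigr)\,\omega_s^{[m]}+s\bigl(\omega_\psi^{[m]}-\omega_s^{[m]}\bigr)=O(s^2)\,\omega_s^{[m]}.
\end{equation}
Let $w$ be the initial velocity of the weak geodesic from $\psi_s$ to $u$. By Theorem \ref{slope} and Corollary \ref{min},
\[
\cN_a(u,H)\ \ge\ \int_Mw\,\bigl(\mu_a(\omega_s)-\bar\mu_a\bigr)\,\omega_s^{[m]}.
\]
By (G1) we have $u-\psi_s\ge w$ and $E(u)-E(\psi_s)=V^{-1}\int_Mw\,\omega_s^{[m]}$. Hence
\[
V\bigl(J_\psi(u)-J_\psi(\psi_s)\bigr)\ \ge\ \int_Mw\,\bigl(\omega_\psi^{[m]}-\omega_s^{[m]}\bigr).
\]
Multiply this by $s$ and add it to the previous inequality. By \eqref{approx} and (G2),
\[
\cN_a(u,H)+sV\bigl(J_\psi(u)-J_\psi(\psi_s)\bigr)\ \ge\ -Cs^2\,d_1(\psi_s,u).
\]
Since $J_\psi(\psi_s)=J_\psi(\phi_*)+O(s)$ and $d_1(0,\psi_s)$ is bounded, the lemma follows.
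\end{proof}

\begin{thm}\label{unique}
Under \eqref{hyp}, every minimizer of $\cM_a$ in $\cH_0$ lies in $\cO$. In particular, every metric $\omega'\in[\omega]$ with constant $\mu_a$ and $\Ric(\omega')+a\omega'\ge0$ equals $\sigma^*\omega$ for some $\sigma\in G$.
\end{thm}

\begin{proof}
If $u$ is a minimizer then $\cM_a(u)=0$. Apply Lemma \ref{perturb} with $\psi=u$ and $H=g_u$, divide by $s$ and let $s\to0$. We obtain $\min_\cO J_u=0$, so $u\in\cO$ by (G3). The second assertion follows by applying Corollary \ref{min} to $\omega'$.
\end{proof}

\begin{lem}\label{sequence}
Let $(u_j,H_j)$ be dominating pairs such that $u_j\in\cH_0$, $d_1(0,u_j)$ is bounded and $\cN_a(u_j,H_j)\to0$. Then $d_1(u_j,\cO)\to0$.
\end{lem}

\begin{proof}
By \eqref{hyp} we may apply Theorem \ref{slope} with $a-c$ in place of $a$. Together with (G2) it gives
\[
\cN_{a-c}(u_j,H_j)\ \ge\ -C\,d_1(0,u_j).
\]
By \eqref{Kbound}, $\cK(u_j)$ is bounded above. In view of (G4), it suffices to show that any limit $u\in\mathcal E^1$ of a subsequence lies in the closure of $\cO$.

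In Lemma \ref{perturb} let $j\to\infty$ along this subsequence, then divide by $s$ and let $s\to0$. This gives
\[
\min_\cO J_\psi\le J_\psi(u)\qquad\text{for every }\psi\in\cH .
\]
Choose $\psi_l\in\cH_0$ converging to $u$. There are $\phi_l\in\cO$ with $J_{\psi_l}(\phi_l)\le J_{\psi_l}(u)$. By (G3) the right hand side tends to $0$, and so $\phi_l\to u$.
\end{proof}

\begin{thm}\label{coercive}
Under \eqref{hyp} there is $\gamma>0$ such that every dominating pair $(u,H)$ with $u\in\cH_0$ satisfies
\[
\cN_a(u,H)\ \ge\ \gamma\,\bigl(d_1(u,\cO)-1\bigr).
\]
In particular this holds for $\cM_a(u)$, that is, $\cM_a$ is coercive modulo $G$.
\end{thm}

\begin{proof}
Suppose not. Since $\cN_a\ge0$, there are dominating pairs $(u_j,H_j)$ with
\[
r_j:=d_1(u_j,\cO)\ge1,\qquad\cN_a(u_j,H_j)\le r_j/j .
\]
By $G$-invariance we may assume that $d_1(0,u_j)\le r_j+1/j$. Let $w_j$ be the point at time $1/r_j$ on the weak geodesic from $0$ to $u_j$. Then $E(w_j)=0$. By (G2) we have $d_1(0,w_j)\le2$ and $d_1(w_j,u_j)\le r_j-1+1/j$. Hence $d_1(w_j,\cO)\ge1-1/j$.

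Apply the construction of section 3 to $(u_j,H_j)$, and let $(u_j',H_j')$ be the dominating pair at time $1/r_j$. If $\eps$ is small enough, depending on $j$, then (G1) and Proposition \ref{convex} (a) give
\[
\sup|u_j'-w_j|\le1/j,\qquad\cN_a(u_j',H_j')\le r_j^{-1}\cN_a(u_j,H_j)+1/j\le2/j .
\]
After adding a constant of size at most $1/j$ we have $u_j'\in\cH_0$. The resulting sequence contradicts Lemma \ref{sequence}.
\end{proof}

Following \cite{FO}, a K\"ahler metric is called Cahen--Gutt extremal if $\grad'\mu$ is holomorphic.

\begin{thm}\label{extremal}
Two Cahen--Gutt extremal metrics with positive Ricci curvature in the same K\"ahler class differ by an element of $G$.
\end{thm}

\begin{proof}
The manifold is Fano, so $G$ is the identity component of its automorphism group. By \cite[Theorem 4.11]{FO}, the connected isometry group of each metric is a maximal compact subgroup of $G$. After pulling back one metric, we may assume that the two groups are the same group $K$. For each metric, the Hamiltonian vector field of $\mu$ represents the character of \cite{LF2} with respect to the Futaki--Mabuchi inner product \cite{FM} on the Lie algebra of $K$. So the two fields are the same central element $\xi$.

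We now work with $K$-invariant potentials only. Let $h_\phi$ be the Hamiltonian of $\xi$ for $\omega_\phi$ with mean zero. Its range does not depend on $\phi$. Let $E_\xi$ be the functional with derivative $\int_M\dot\phi\,h_\phi\,\omega_\phi^{[m]}$. Its second derivative along a path is
\[
\int_M\bigl(\ddot\phi-|\partial\dot\phi|^2\bigr)\,h_\phi\,\omega_\phi^{[m]},
\]
which is $O(\eps)$ along the solutions of \eqref{MA}. Hence Theorem \ref{slope} holds for $\cM-E_\xi$, with $\mu-\bar\mu-h_\phi$ in place of $\mu_a-\bar\mu_a$. Both metrics are critical points of $\cM-E_\xi$, so both minimize it.

At either metric, the Hessian of $\cM-E_\xi$ is the right hand side of \eqref{Hess} with $a=0$. On $K$-invariant functions its kernel consists of the Hamiltonians of the centre of $K$. The proofs of Lemma \ref{perturb} and Theorem \ref{unique} now apply without change, with $\cO$ replaced by the orbit of the complexified identity component of this centre.
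\end{proof}

\section{K-stability.}

In this section $a=0$ and $[\omega]=2\pi c_1(L)$ for an ample line bundle $L$. A test configuration of $(M,L)$ is a normal variety $\cX$ with a relatively ample $\mathbf Q$-line bundle $\cL$ and a flat projective $\bfC^*$-equivariant morphism to $\bfC$, whose fibre over $1$ is $(M,L)$. We compactify it trivially at infinity. Thus over $\bfP^1\setminus\{0\}$ it is $(M,L)\times(\bfP^1\setminus\{0\})$, with $\bfC^*$ acting on the second factor.

Let $\cY$ be an equivariant resolution which is an isomorphism away from the central fibre. We require that the central fibre $\sum b_iD_i$ of $\pi:\cY\to\bfP^1$ has simple normal crossing support $D=\sum D_i$. The invariants \eqref{Fut} and \eqref{Futlog} may depend on $\cY$, and our statements hold for every choice.

Since $b_iD_i^2=-\sum_{j\ne i}b_jD_iD_j$ numerically and $\cL$ is relatively nef, we have $D_i^2\cdot\cL^{m-1}\le0$. Therefore
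\begin{equation}\label{compare}
\Fut(\cY,\cL)\ \ge\ \Fut^{\log}(\cY,\cL).
\end{equation}
Define the logarithmic relative tangent bundle $T_{\log}$ by the exact sequence
\[
0\to T_{\log}\to T_\cY(-\log D)\to\pi^*T_{\bfP^1}(-\log0)\to0 .
\]
It is a vector bundle of rank $m$, and away from the central fibre it is the tangent bundle of the fibres. The quotient of $T_\cY$ by $T_\cY(-\log D)$ is the direct sum of the normal bundles of the $D_i$. Hence
\begin{equation}\label{chlog}
\ch_2(T_{\log})=\ch_2(\cY)-\frac12\sum_iD_i^2 .
\end{equation}

Choose a smooth $S^1$-invariant metric on $\cL$ over $\cY$ whose curvature form $\Omega$ is positive on every fibre over $\bfP^1\setminus\{0\}$. Choose also a smooth $S^1$-invariant Hermitian metric $H$ on $T_{\log}$. Since $\cY$ is compact and $T_{\log}$ maps to $T_\cY$, after multiplying $H$ by a constant we have $H\ge\Omega|_{T_{\log}}$. We obtain a family of \emph{dominating} pairs parametrized by $z\in\bfP^1\setminus\{0\}$. It depends only on $t=-\log|z|^2$, and we denote it by $(\phi_t,H_t)$.

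\begin{prop}\label{asymptotic}
As $t\to\infty$,
\[
\cN_0(\phi_t,H_t)=\frac{2(2\pi)^m}{(m-1)!}\,\Fut^{\log}(\cY,\cL)\;t+O(1).
\]
\end{prop}

\begin{proof}
The form $-Q_{m+1}(H,\Omega)=-\tr\Theta_H^2\wedge\Omega^{[m-1]}-\bar\mu\,\Omega^{[m+1]}$ is smooth on all of $\cY$. By Lemma \ref{variation} (b) and Stokes' theorem,
\[
2\pi\,\frac{d}{dt}\cN_0(\phi_t,H_t)=-\int_{\{|z|^2\ge e^{-t}\}}Q_{m+1}(H,\Omega).
\]
The volume of $\{|z|^2\le e^{-t}\}$ in $\cY$ decays exponentially in $t$. So the right hand side converges exponentially fast to $-\int_\cY Q_{m+1}(H,\Omega)$. The form $\tr\Theta_H^2$ represents $8\pi^2\ch_2(T_{\log})$, and \eqref{mu2} gives
\[
\bar\mu=-2m(m-1)\,\frac{\ch_2(M)\cdot L^{m-2}}{L^m}.
\]
By \eqref{chlog} the limit is $2(2\pi)^{m+1}\Fut^{\log}(\cY,\cL)/(m-1)!$.
\end{proof}

\begin{thm}\label{stable}
Suppose that $\mu(\omega)$ is constant and $\Ric(\omega)\ge0$. Then $\Fut^{\log}(\cY,\cL)\ge0$. If $\Ric(\omega)>0$, equality implies that $(\cX,\cL)$ is a product configuration.
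\end{thm}

\begin{proof}
The inequality follows from Corollary \ref{min} and Proposition \ref{asymptotic}.

Suppose that $\Ric(\omega)>0$ and that equality holds. Then $\cN_0(\phi_t,H_t)$ is bounded. By Theorem \ref{coercive}, $\phi_t-E(\phi_t)$ stays at bounded distance from $\cO$. The test configuration determines a weak geodesic ray issuing from $0$, which differs from $\phi_t$ by a uniformly bounded function \cite{PS,Ber}. Let $u_t$ be this ray, normalized by $E(u_t)=0$. Then there are $\xi_j\in\mathfrak k$ with
\[
d_1\bigl(u_j,\exp(jJ\xi_j)\cdot0\bigr)\le C\qquad(j=1,2,\dots).
\]
The ray has constant speed, so the $\xi_j$ are bounded, and we may assume that $\xi_j\to\xi$. The $d_1$-distance between two weak geodesics is a convex function of time \cite{BDL}. Hence $d_1(u_t,\exp(tJ\xi_j)\cdot0)\le Ct/j$ for $t\le j$. Letting $j\to\infty$ we find $u_t=\exp(tJ\xi)\cdot0$. A normal test configuration whose geodesic ray is generated in this way by a Hamiltonian Killing field is a product, see \cite{Ber} and \cite[\S4]{BDL}.
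\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Part (a) is Corollary \ref{min} with $a=0$. Part (b) follows from Theorem \ref{stable} and \eqref{compare}. Part (c) is Theorem \ref{unique}. Part (d) follows from Theorems \ref{coercive} and \ref{stable}.
\end{proof}

The following two examples prove Corollary \ref{cor}.

\begin{ex}
Let $M$ be a flag manifold. Every K\"ahler class contains a metric $\omega$ invariant under a maximal compact subgroup of $G$, and this subgroup acts transitively. The function $\mu(\omega)$ and the trace density of the Fedosov star product are invariant, hence constant. So the star product is closed. The Ricci form is the invariant representative of $2\pi c_1(M)$, which is positive.

By \cite{LF1} and Theorem \ref{main} (c), any metric in $[\omega]$ with $\Ric\ge0$ and closed Fedosov star product is a pull-back of $\omega$, and so is homogeneous. Theorem \ref{main} also gives the sharp inequality $\cM\ge0$ on all of $\cH$, with equality only for homogeneous metrics. For $M=\bfP^1$ this is Onofri's inequality \cite{Ono}.
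\end{ex}

\begin{ex}
Let $\Gamma$ be a smooth curve on a polarized surface $(M,L)$. Let $\cY$ be the blow-up of $M\times\bfP^1$ along $\Gamma\times\{0\}$, with exceptional divisor $D_1$. If $b>0$ and $L-b\Gamma$ is ample, then $\cL=L-bD_1$ defines a test configuration. We have
\[
D_1^3=-\Gamma^2,\qquad D_1^2\cdot L=-L\cdot\Gamma,\qquad\ch_2(\cY)=\ch_2(M)+\tfrac12D_1^2-[\Gamma\times\{0\}],
\]
where $\ch_2(M)$ and $[\Gamma\times\{0\}]$ are pulled back to $\cY$. The other component $D_2$ of the central fibre satisfies $D_2^2=D_1^2$ numerically. This gives
\[
\Fut^{\log}(\cY,\cL)=\frac12\,L\cdot\Gamma+\frac b2\,\Gamma^2+\frac{\ch_2(M)}{3L^2}\bigl(b^3\,\Gamma^2-3b^2\,L\cdot\Gamma\bigr).
\]
Now let $M$ be the blow-up of $\bfP^2$ at four general points, with hyperplane class $\ell$ and exceptional curves $e_1,\dots,e_4$. Then $\ch_2(M)=-9/2$. Take $L=n\ell-e_1-\dots-e_4$ with $n\ge5$, $\Gamma=e_1$ and $b=2$. We obtain
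\[
\Fut^{\log}(\cY,\cL)=-\frac12+\frac{30}{n^2-4},
\]
which is negative for $n\ge9$. For such $n$, no metric in $2\pi c_1(L)$ with non-negative Ricci curvature has constant Cahen--Gutt momentum, and so none has a closed Fedosov star product. These classes do contain metrics of positive Ricci curvature, by Yau's theorem. Since $\mathfrak g=0$, the obstructions of \cite{LF2} and \cite{FO} both vanish.
\end{ex}

\end{document}
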